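\documentclass[11pt,b5paper,notitlepage]{article}
\usepackage[b5paper,margin={0.5in,0.65in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd,enumitem,indentfirst,palatino}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{sett}[df]{Setting}
\theoremstyle{plain}
\newtheorem{thm}[df]{Theorem}
\newtheorem{pp}[df]{Proposition}
\newtheorem{co}[df]{Corollary}
\newtheorem{lm}[df]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Vbb}{\mathbb V}
\newcommand{\Ubb}{\mathbb U}
\newcommand{\Wbb}{\mathbb W}
\newcommand{\Mbb}{\mathbb M}
\newcommand{\Xbb}{\mathbb X}
\newcommand{\Cbb}{\mathbb C}
\newcommand{\Nbb}{\mathbb N}
\newcommand{\Zbb}{\mathbb Z}
\newcommand{\fx}{\mathfrak X}
\newcommand{\SV}{\mathscr V}
\newcommand{\SL}{\mathscr L}
\newcommand{\ST}{\mathscr T}
\newcommand{\SE}{\mathscr E}
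\newcommand{\bbs}{\boxbslash}
\newcommand{\idt}{\mathbf 1}
\newcommand{\blt}{\bullet}
\newcommand{\ovl}{\overline}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{Span}

\title{Dual Fusion Products of $C_2$-cofinite Vertex Operator Algebras:
An Elementary Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\sloppy
\setcounter{section}{-1}
\maketitle

\begin{abstract}
Let $\Vbb$ be an $\Nbb$-graded $C_2$-cofinite vertex operator algebra (VOA), and let $\fx$ be a compact Riemann surface with $N$ incoming and $M$ outgoing points. Gui and Zhang proved that every grading-restricted $\Vbb^{\otimes N}$-module has a dual fusion product along $\fx$, that is, a grading-restricted $\Vbb^{\otimes M}$-module carrying a universal conformal block. We give a short proof from the Jacobi identity, Serre's vanishing theorem on one curve, and elementary commutative algebra. It uses no propagation, spanning-set theorem, projective covers, or representability theorem.

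By a separate argument, which does not need $C_2$-cofiniteness, we recover the description of the dual fusion product as the space of partial conformal blocks. There the sewing and the families of curves in the original proof are replaced by the observation that a certain symmetric matrix has finite rank.
\end{abstract}

\tableofcontents

\section{Introduction}

Dual fusion products were introduced by Gui and Zhang in \cite{GZ1}. In their sewing-factorization theorem for non-rational VOAs \cite{GZ3}, these modules take over the role of the sum over irreducible modules in the rational theory. The purpose of this paper is to simplify the proof that they exist. We first state the results of \cite{GZ1} that we reprove, then review the known proofs and describe ours.

\subsection{Dual fusion products}

Throughout, $\Vbb=\bigoplus_{n\in\Nbb}\Vbb(n)$ is a VOA with $\dim\Vbb(n)<+\infty$. We allow $\dim\Vbb(0)>1$. We fix
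\begin{align}\label{eq:X}
\fx=(y_1,\dots,y_M;\theta_1,\dots,\theta_M\,|\,C\,|\,x_1,\dots,x_N;\eta_1,\dots,\eta_N).
\end{align}
Here $C$ is a compact Riemann surface, possibly disconnected. The \textbf{incoming points} $x_i$ and the \textbf{outgoing points} $y_j$ are distinct, and $\eta_i,\theta_j$ are local coordinates at them. \emph{Every component of $C$ is required to contain an incoming point.} The remaining terms are defined in Ch.~\ref{ch1}. The main theorem of \cite{GZ1} is the following.

\begin{thm}\label{main}
Let $\Vbb$ be $C_2$-cofinite and let $\Wbb$ be a grading-restricted $\Vbb^{\otimes N}$-module. There are a grading-restricted $\Vbb^{\otimes M}$-module $\bbs_\fx(\Wbb)$ and a conformal block $\gimel:\Wbb\otimes\bbs_\fx(\Wbb)\to\Cbb$ with the following property. If $\Mbb$ is a grading-restricted $\Vbb^{\otimes M}$-module and $\Gamma:\Wbb\otimes\Mbb\to\Cbb$ is a conformal block, then
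\begin{align}\label{eq:univ}
\Gamma=\gimel\circ(\idt\otimes T)\quad\text{for exactly one morphism }T:\Mbb\to\bbs_\fx(\Wbb).
\end{align}
This property determines $(\bbs_\fx(\Wbb),\gimel)$ up to a unique isomorphism.
\end{thm}

The module $\bbs_\fx(\Wbb)$ is the \textbf{dual fusion product}. Gui and Zhang also prove a version without $C_2$-cofiniteness. Moreover, they realize $\bbs_\fx(\Wbb)$ as the union of the spaces $\ST_{\fx,a}^*(\Wbb)\subset\Wbb^*$ of partial conformal blocks, a definition they attribute to Kong and Zheng. This realization is needed in \cite{GZ3}, so we prove these statements too.

\begin{thm}\label{general}
Let $\Wbb$ be a weak $\Vbb^{\otimes N}$-module, with $\Vbb$ not necessarily $C_2$-cofinite.
\begin{enumerate}[label=(\alph*)]
\item There are a weakly-admissible $\Vbb^{\otimes M}$-module $\bbs_\fx(\Wbb)$ and a conformal block $\gimel$ such that \eqref{eq:univ} holds for every weakly-admissible $\Mbb$ and every conformal block $\Gamma$. Under the hypotheses of Thm.~\ref{main}, this is the pair of that theorem.
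\item The map $\xi\mapsto\gimel(-\otimes\xi)$ embeds $\bbs_\fx(\Wbb)$ in $\Wbb^*$. It sends $\Omega_a(\bbs_\fx(\Wbb))$ onto $\ST_{\fx,a}^*(\Wbb)$ for every $a\in\Nbb^M$. Hence $\bbs_\fx(\Wbb)\simeq\varinjlim_a\ST^*_{\fx,a}(\Wbb)$.
\end{enumerate}
\end{thm}

\subsection{The known proofs}

In \cite{GZ1} one starts from the vector space $\varinjlim_a\ST^*_{\fx,a}(\Wbb)$ and has to prove the Jacobi identity on it. This is done by propagating partial conformal blocks twice, which involves sewing, families of curves, and base change. The spaces $\ST^*_{\fx,a}(\Wbb)$ are shown to be finite-dimensional using Miyamoto's spanning set \cite{Miy04}. Grading restriction is then deduced from the existence of projective covers \cite{Hua09}.

A shorter route to Thm.~\ref{main}, which does not give Thm.~\ref{general}, is pointed out in \cite{GZ1,GZ3}: a left exact functor from a finite linear category to finite-dimensional vector spaces is representable \cite{DSPS19}. To apply this one needs the finite-dimensionality of the spaces of conformal blocks, their left exactness, and the theorem of \cite{Hua09} that the module category is finite and in particular has enough projectives.

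Recently Gibney and Krashen \cite{GK26} gave an algebraic treatment which covers the setting of Thm.~\ref{general} and even allows negative weights. They insert a module induced over the chiral Lie algebra at the outgoing points, and prove that imposing the vacuum and Jacobi identities on it does not change the coinvariants. For grading restriction they refer to \cite{GZ1}.

\subsection{The method of this paper}

Our proof of Thm.~\ref{main} has three steps.
\begin{enumerate}[label=(\arabic*)]
\item The null space in $\Mbb$ of a conformal block $\Wbb\otimes\Mbb\to\Cbb$ is a submodule. So we take a direct sum of enough conformal blocks and divide by its null space. The quotient is universal, and \emph{there is no Jacobi identity to prove}.
\item The subspace $\Omega_a$ of this quotient embeds in $\ST^*_{\fx,a}(\Wbb)$. The latter is finite-dimensional, because on an associated graded space of $\Wbb$ the modes commute and are algebraic over $\Cbb$.
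\item A vector of lowest weight in $\Omega_a$ lies in $\Omega_0$. So the weights are bounded below, and every weight space lies in some $\Omega_a$.
\end{enumerate}
This proof is complete at the end of Ch.~\ref{ch2}. The only theorem it quotes is the vanishing of $H^1$ for a sufficiently positive vector bundle on $C$.

Several of the ideas have earlier sources. Step (1) adapts the definition by Huang and Lepowsky of the dual $P(z)$-tensor product as a sum of images in a dual space \cite{HL95,HLZ10}. In genus $0$, the size of such universal objects is controlled by cofiniteness conditions in \cite{Miy13,Hua25}. The filtration in Step (2) is that of \cite{GN03,Buh02,MNT10}, and the reduction modulo prime ideals is close to Arakawa's comparison of the $C_2$-cofinite and lisse conditions \cite{Ara12}. Riemann--Roch is used as in \cite{AN03,DGT24,GZ1}. Lem.~\ref{fg} is a known fact, which we derive from a computation of Zhu \cite{Zhu96}. Our contribution is the arrangement, together with the short proofs of (2) and (3).

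Ch.~\ref{ch3} proves Thm.~\ref{general}(b), where a Jacobi identity does have to be checked. We keep the plan of \cite{GZ1} (see also \cite{NT05}): the vertex operators are read off from one-point functions, and their relations from two-point functions. That the identity passes from the incoming to the outgoing points is also the content of \cite[Thm.~B]{GK26}, and we claim no priority for this principle. What we simplify is the construction of the two-point function in \cite{GZ1}. We clear its diagonal pole, as in the genus-$0$ arguments of \cite{FHL93,Li02}, and find that what remains is a finite sum of products of sections on $C$. Neither the chiral Lie bracket nor induced modules are needed.

\section{Modules and conformal blocks}\label{ch1}

\subsection{Weakly-admissible and grading-restricted modules}

Write $\idt$ for the vacuum, $\mathbf c$ for the conformal vector, $Y(v,z)=\sum_nY(v)_nz^{-n-1}$, and $\Vbb^{\leq d}=\bigoplus_{n\leq d}\Vbb(n)$. The VOA is \textbf{$C_2$-cofinite} if $C_2(\Vbb)=\Span\{Y(u)_{-2}v:u,v\in\Vbb\}$ has finite codimension.

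A \textbf{weak module} is a vector space $\Mbb$ with a linear map $Y:\Vbb\to\Hom(\Mbb,\Mbb((z)))$ satisfying $Y(\idt,z)=\mathrm{id}$ and the \textbf{Jacobi identity}: for $u,v\in\Vbb$ and $m,n,h\in\Zbb$,
\begin{align}\label{eq:jacobi}
\begin{aligned}
&\sum_{l\in\Nbb}\binom ml Y\big(Y(u)_{n+l}v\big)_{m+h-l}\\
&\quad=\sum_{l\in\Nbb}(-1)^l\binom nl\Big(Y(u)_{m+n-l}Y(v)_{h+l}-(-1)^nY(v)_{n+h-l}Y(u)_{m+l}\Big).
\end{aligned}
\end{align}
The case $n=0$ is the \textbf{commutator formula}, and the case $m=0$ is the \textbf{iterate formula}. A weak module is \textbf{grading-restricted} if it is the direct sum of finite-dimensional generalized eigenspaces $\Mbb_{[\lambda]}$ of $L(0)$, and the real parts of the eigenvalues are bounded below.

On a weak $\Vbb^{\otimes M}$-module $\Mbb$ the tensor factors act by commuting vertex operators $Y_1,\dots,Y_M$, and
\begin{align}\label{eq:tensor}
Y(v_1\otimes\cdots\otimes v_M,z)=Y_1(v_1,z)\cdots Y_M(v_M,z).
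\end{align}
So submodules and morphisms can be tested on the \textbf{modes} $Y_j(v)_n$. For homogeneous $v$, the \textbf{degree} of $Y_j(v)_n$ is $\wt v-n-1$. A mode of degree $r$ maps $\Mbb_{[\lambda]}$ into $\Mbb_{[\lambda+r]}$.

\begin{df}
For $a=(a_1,\dots,a_M)\in\Nbb^M$, put $|a|=\sum_ja_j$. Let $\Omega_a(\Mbb)$ consist of the vectors that are killed, for every $j$, by all modes of $Y_j$ of degree $<-a_j$. The module $\Mbb$ is \textbf{weakly-admissible} if $\Mbb=\bigcup_a\Omega_a(\Mbb)$.
\end{df}

Grading-restricted modules are weakly-admissible. So are direct sums and quotients of weakly-admissible modules.

\begin{lm}\label{stable}
A mode of $Y_j$ of degree $r$ maps $\Omega_a(\Mbb)$ into $\Omega_{a'}(\Mbb)$, where $a'_j=a_j+\max\{0,r\}$ and $a'_l=a_l$ for $l\neq j$.
\end{lm}

\begin{proof}
Let $P$ be the given mode and $Q$ a mode of $Y_l$ of degree $<-a'_l$. Then $Q$ kills $\Omega_a(\Mbb)$. So does $[Q,P]$: it is zero if $l\neq j$, and is a combination of modes of $Y_j$ of degree $<-a_j$ if $l=j$. Hence $QP$ kills $\Omega_a(\Mbb)$.
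\end{proof}

The next lemma (cf.\ \cite[Prop.~4.3]{Hua09}) serves only to translate the hypothesis on $\Wbb$ in Thm.~\ref{main}.

\begin{lm}\label{fg}
If $\Vbb$ is $C_2$-cofinite, every grading-restricted $\Vbb^{\otimes N}$-module $\Wbb$ is finitely generated.
\end{lm}

\begin{proof}
The VOA $\Ubb=\Vbb^{\otimes N}$ is $C_2$-cofinite, since $C_2(\Ubb)$ contains every pure tensor with a factor in $C_2(\Vbb)$. For homogeneous $u,v\in\Ubb$ and $r=1,2$, put
\[
o(v)=Y(v)_{\wt v-1},\qquad u*_rv=\sum_{l\in\Nbb}\binom{\wt u}{l}Y(u)_{l-r}v,
\]
and extend linearly. Let $w$ be a vector of any weak $\Ubb$-module that is killed by all modes of $\Ubb$ of negative degree. Then \eqref{eq:jacobi} with $(m,n,h)=(\wt u,-r,\wt v+r-2)$ gives
\[
o(u*_1v)w=o(u)o(v)w,\qquad o(u*_2v)w=0.
\]
Now $u*_2v$ is $Y(u)_{-2}v$ plus terms of lower weight. By induction on the weight, the span $O$ of all $u*_2v$ has finite codimension. The vectors $c_0=\idt$, $c_{n+1}=\mathbf c*_1c_n$ satisfy $o(c_n)w=L(0)^nw$. A linear relation among them modulo $O$ gives a polynomial $P\neq0$, depending only on $\Ubb$, with $P(L(0))w=0$.

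Let $\Wbb^\circ$ be the submodule generated by the finite-dimensional space $\bigoplus_{P(\lambda)=0}\Wbb_{[\lambda]}$. If $\Wbb/\Wbb^\circ\neq0$, then $L(0)$ has an eigenvalue $\lambda$ on it such that none of $\lambda-1,\lambda-2,\dots$ is an eigenvalue. An eigenvector for $\lambda$ is killed by all modes of negative degree, so $P(\lambda)=0$. This contradicts the choice of $\Wbb^\circ$.
\end{proof}

\subsection{Conformal blocks and partial conformal blocks}

Let $\SV=\bigcup_d\SV^{\leq d}$ be the sheaf of VOA on $C$ \cite[Ch.~6]{FB04}. Each $\SV^{\leq d}$ is a holomorphic vector bundle of finite rank. A \textbf{chart}, i.e.\ an injective holomorphic function $\mu$ on a connected open set, trivializes it with fiber $\Vbb^{\leq d}$, compatibly with increasing $d$. We write $v^\mu$ for the constant section with value $v$ in this trivialization. The transition functions play no role until Ch.~\ref{ch3}.

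Put $S=\sum_ix_i$ and $D=\sum_jy_j$. With $\blt$ denoting poles of arbitrary finite order, let
\[
\SL^{\leq d}=H^0\big(C,\SV^{\leq d}\otimes\omega_C(\blt S+\blt D)\big),\qquad \SL=\bigcup_d\SL^{\leq d}.
\]
In the charts $\eta_i,\theta_j$, a section $\sigma\in\SL^{\leq d}$ has Laurent expansions $\sigma_{x_i},\sigma_{y_j}\in\Vbb^{\leq d}((z))dz$. For such a series $\alpha=\sum_nv_nz^ndz$, write $Y_i(\alpha)=\sum_nY_i(v_n)_n$. If $\Wbb$ is a weak $\Vbb^{\otimes N}$-module and $\Mbb$ is a weak $\Vbb^{\otimes M}$-module, set
\[
\sigma\cdot w=\sum_iY_i(\sigma_{x_i})w\quad(w\in\Wbb),\qquad
\sigma\cdot\xi=\sum_jY_j(\sigma_{y_j})\xi\quad(\xi\in\Mbb).
\]

\begin{df}
A \textbf{conformal block} is a linear map $\Gamma:\Wbb\otimes\Mbb\to\Cbb$ such that
\begin{align}\label{eq:block}
\Gamma(\sigma\cdot w\otimes\xi)+\Gamma(w\otimes\sigma\cdot\xi)=0\qquad(\sigma\in\SL,\ w\in\Wbb,\ \xi\in\Mbb).
\end{align}
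For $a\in\Nbb^M$, let $\SL_a$ consist of all $\sigma\in\SL$ with $\sigma_{y_j}\in\bigoplus_nz^{n+a_j}\Vbb(n)[[z]]dz$ for every $j$. Put
\[
\ST_{\fx,a}(\Wbb)=\Wbb/(\SL_a\cdot\Wbb).
\]
The elements of the dual space $\ST^*_{\fx,a}(\Wbb)\subset\Wbb^*$ are the \textbf{partial conformal blocks} of multi-level $a$.
\end{df}

For a conformal block $\Gamma$, define $\Gamma^\flat:\Mbb\to\Wbb^*$ by $\Gamma^\flat(\xi)=\Gamma(-\otimes\xi)$. Since $\SL_a$ kills $\Omega_a(\Mbb)$, \eqref{eq:block} gives
\begin{align}\label{eq:into}
\Gamma^\flat\big(\Omega_a(\Mbb)\big)\subset\ST^*_{\fx,a}(\Wbb).
\end{align}

\begin{lm}\label{ML}
For all $d,b\in\Nbb$ there is $t\in\Nbb$ with the following property. Given any $\alpha_1,\dots,\alpha_N,\beta_1,\dots,\beta_M\in\Vbb^{\leq d}((z))dz$, some $\sigma\in\SL^{\leq d}$ satisfies
\[
\sigma_{x_i}-\alpha_i\in z^{-t}\Vbb^{\leq d}[[z]]dz,\qquad
\sigma_{y_j}-\beta_j\in z^{b}\Vbb^{\leq d}[[z]]dz\qquad\text{for all }i,j.
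\]
\end{lm}

\begin{proof}
The divisor $S$ meets every component. By Serre's vanishing theorem, $\mathscr F=\SV^{\leq d}\otimes\omega_C(tS-bD)$ therefore has $H^1(C,\mathscr F)=0$ for large $t$. For large $r$, the given series define a global section of the skyscraper sheaf $\mathscr F(rS+rD)/\mathscr F$. It lifts to a global section $\sigma$ of $\mathscr F(rS+rD)$.
\end{proof}

\section{Existence of dual fusion products}\label{ch2}

\subsection{The universal pair $(\bbs_\fx(\Wbb),\gimel)$}

Fix a weak $\Vbb^{\otimes N}$-module $\Wbb$. A \textbf{pair} $(\Mbb,\Gamma)$ consists of a weakly-admissible $\Vbb^{\otimes M}$-module $\Mbb$ and a conformal block $\Gamma:\Wbb\otimes\Mbb\to\Cbb$. Any set of pairs has a direct sum.

\begin{lm}\label{kernel}
For every pair $(\Mbb,\Gamma)$, the kernel of $\Gamma^\flat$ is a submodule.
\end{lm}

\begin{proof}
Let $\xi\in\Omega_a(\Mbb)$ lie in the kernel, and let $v\in\Vbb^{\leq d}$. Apply Lem.~\ref{ML} with $b=d+|a|$, with $\beta_j=vz^ndz$, and with all other series zero. The resulting $\sigma$ satisfies $\sigma\cdot\xi=Y_j(v)_n\xi$. Hence $\Gamma(w\otimes Y_j(v)_n\xi)=-\Gamma(\sigma\cdot w\otimes\xi)=0$ for all $w$.
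\end{proof}

\begin{pp}\label{universal}
There is a pair $(\bbs_\fx(\Wbb),\gimel)$ such that $\gimel^\flat$ is injective and \eqref{eq:univ} holds for all pairs $(\Mbb,\Gamma)$.
\end{pp}

\begin{proof}
For each $\phi\in\Wbb^*$ that lies in the image of $\Gamma^\flat$ for some pair, choose one such pair. Take the direct sum of the chosen pairs, and divide it by the submodule of Lem.~\ref{kernel}. This gives a pair $(\bbs_\fx(\Wbb),\gimel)$ such that $\gimel^\flat$ is injective and its image contains the image of every $\Gamma^\flat$.

So for any pair $(\Mbb,\Gamma)$ there is a unique linear map $T$ with $\Gamma^\flat=\gimel^\flat\circ T$. The graph of $T$ is the kernel attached to the pair $(\Mbb\oplus\bbs_\fx(\Wbb),\Gamma\oplus(-\gimel))$. It is a submodule by Lem.~\ref{kernel}, so $T$ is a morphism.
\end{proof}

\subsection{$\ST_{\fx,a}(\Wbb)$ is finite-dimensional when $\Vbb$ is $C_2$-cofinite}

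\begin{pp}\label{finite}
Let $\Vbb$ be $C_2$-cofinite, and let $\Wbb$ be a weak $\Vbb^{\otimes N}$-module generated by a finite set $E$. Then $\dim\ST_{\fx,a}(\Wbb)<+\infty$ for all $a\in\Nbb^M$.
\end{pp}

\begin{proof}
Step 1. Let $\Wbb_p$ be spanned by the vectors $Y_{i_1}(v_1)_{n_1}\cdots Y_{i_r}(v_r)_{n_r}w$, where $r\geq0$, $w\in E$, and $v_1,\dots,v_r$ are homogeneous of total weight $\leq p$. Then $\Wbb_{-1}=0$ and $\bigcup_p\Wbb_p=\Wbb$. Put $\gr\Wbb=\bigoplus_p\Wbb_p/\Wbb_{p-1}$. For $v\in\Vbb(d)$, the mode $Y_i(v)_n$ induces maps
\[
\ovl Y_i(v)_n:\Wbb_p/\Wbb_{p-1}\to\Wbb_{p+d}/\Wbb_{p+d-1}.
\]
We regard these as one operator on $\gr\Wbb$, and extend linearly in $v$.

These operators commute, by the commutator formula and because $Y(u)_lv$ has weight $<\wt u+\wt v$ for $l\geq0$. Let $A$ be the unital commutative algebra they generate. The $A$-module $\gr\Wbb$ is generated by $E$, so an element of $A$ that kills $E$ is zero. Hence $\ovl Y_i(v)_n=0$ for large $n$. That is,
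\[
\ovl Y_i(v,z)=\sum_n\ovl Y_i(v)_nz^{-n-1}\in A((z)).
\]

Step 2. We show that each $\ovl Y_i(v)_n$ is algebraic over $\Cbb$. The iterate formula gives
\begin{align}\label{eq:C2}
\ovl Y_i(Y(u)_{-1}v,z)=\ovl Y_i(u,z)\ovl Y_i(v,z),\qquad \ovl Y_i(Y(u)_{-2}v,z)=0.
\end{align}
The second equation holds because $Y(u)_{-2}v$ has weight $\wt u+\wt v+1$, while its modes raise the filtration by at most $\wt u+\wt v$.

By \eqref{eq:C2} and $C_2$-cofiniteness, $\{\ovl Y_i(v,z):v\in\Vbb\}$ is a finite-dimensional unital subalgebra of $A((z))$. So $P(\ovl Y_i(v,z))=0$ for some nonzero complex polynomial $P$. For any prime ideal $\mathfrak p\subset A$, the ring $(A/\mathfrak p)((z))$ is a domain. The image of $\ovl Y_i(v,z)$ in it is therefore a constant, namely a root of $P$. Thus each coefficient $x=\ovl Y_i(v)_n$ is congruent modulo $\mathfrak p$ to $0$ or to a root of $P$. It follows that $xP(x)$ lies in every prime ideal, and so is nilpotent.

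Step 3. A section $\sigma\in\SL_a\cap\SL^{\leq d}$ maps $\Wbb_p$ into $\Wbb_{p+d}$. The induced operator of degree $d$ on $\gr\Wbb$ is the finite sum
\[
\ovl\sigma=\sum_{i,n}\ovl Y_i(v_{i,n})_n\in A,
\]
where $v_{i,n}$ is the weight-$d$ part of the coefficient of $z^ndz$ in $\sigma_{x_i}$. Let $I\subset A$ be the ideal generated by these operators, for all $d$ and $\sigma$.

Let $v\in\Vbb(d)$. Apply Lem.~\ref{ML} with $b=d+|a|$, with $\alpha_i=vz^ndz$, and with all other series zero. The resulting $\sigma$ lies in $\SL_a$. Therefore
\[
\ovl Y_i(v)_n\in I+\Span\{\ovl Y_l(u)_m:1\leq l\leq N,\ u\in\Vbb(d),\ m\geq-t\}.
\]
The span on the right does not depend on $i,v,n$, and it is finite-dimensional by Step 1. By \eqref{eq:C2} it is zero for large $d$, since then $\Vbb(d)\subset C_2(\Vbb)$. So the commutative algebra $A/I$ is generated by finitely many algebraic elements. Hence $A/I$ is finite-dimensional, and so is $\gr\Wbb/I\gr\Wbb$.

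Choose finitely many homogeneous vectors of $\gr\Wbb$ that span this quotient. Lift them to $\Wbb$, and let $K$ be the span of the lifts. Since $I\gr\Wbb$ is the sum of the graded subspaces $\ovl\sigma\cdot\gr\Wbb$, we have
\[
\Wbb_p\subset K+\SL_a\cdot\Wbb+\Wbb_{p-1}\qquad(p\in\Nbb).
\]
By induction on $p$ we get $\Wbb=K+\SL_a\cdot\Wbb$.
\end{proof}

\subsection{$\bbs_\fx(\Wbb)$ is grading-restricted}

\begin{lm}\label{restricted}
Let $\Mbb$ be a weakly-admissible $\Vbb^{\otimes M}$-module such that every $\Omega_a=\Omega_a(\Mbb)$ is finite-dimensional. Then $\Mbb$ is grading-restricted.
\end{lm}

\begin{proof}
By Lem.~\ref{stable}, modes of degree $\leq0$ preserve $\Omega_a$. In particular $L(0)=\sum_jY_j(\mathbf c)_1$ does, so $\Mbb=\bigoplus_\lambda\Mbb_{[\lambda]}$. Let $h$ be a lower bound for the real parts of the eigenvalues of $L(0)$ on $\Omega_0$.

If $\Omega_a\neq0$, choose an eigenvector in $\Omega_a$ whose eigenvalue has the smallest real part. Modes of negative degree preserve $\Omega_a$ and lower eigenvalues, so they kill this vector. It therefore lies in $\Omega_0$. This shows that every eigenvalue $\lambda$ on $\Mbb$ has $\Re\lambda\geq h$. Consequently $\Mbb_{[\lambda]}\subset\Omega_{(r,\dots,r)}$ for any integer $r\geq\Re\lambda-h$, and $\Mbb_{[\lambda]}$ is finite-dimensional.
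\end{proof}

\begin{proof}[\textbf{Proof of Thm.~\ref{main} and Thm.~\ref{general}(a)}]
Take the pair of Prop.~\ref{universal}. It satisfies \eqref{eq:univ} for all weakly-admissible modules, and so for all grading-restricted ones. By \eqref{eq:into}, $\gimel^\flat$ embeds $\Omega_a(\bbs_\fx(\Wbb))$ in $\ST^*_{\fx,a}(\Wbb)$. Under the hypotheses of Thm.~\ref{main}, this space is finite-dimensional by Lem.~\ref{fg} and Prop.~\ref{finite}. So $\bbs_\fx(\Wbb)$ is grading-restricted by Lem.~\ref{restricted}. Finally, given two universal pairs, \eqref{eq:univ} provides morphisms in both directions, and its uniqueness clause makes them mutually inverse.
\end{proof}

\section{The dual fusion product as a space of partial conformal blocks}\label{ch3}

In this chapter $\Vbb$ need not be $C_2$-cofinite, and $\Wbb$ is any weak $\Vbb^{\otimes N}$-module. To prove Thm.~\ref{general}(b), we must show that every partial conformal block comes from a pair.

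\subsection{Three standard facts}

The first fact is the strong residue theorem on a single curve, cf.\ \cite[Sec.~9.2]{FB04}.

\begin{lm}\label{residue}
Let $\SE$ be a holomorphic vector bundle of finite rank on $C$, and let $s_i$ be a formal Laurent section of $\SE$ at $x_i$ for each $i$. The $s_i$ are the expansions of an element of $H^0(C,\SE(\blt S))$ if and only if $\sum_i\Res_{x_i}\langle s_i,\sigma\rangle=0$ for all $\sigma\in H^0(C,\SE^*\otimes\omega_C(\blt S))$.
\end{lm}

\begin{proof}
The obstruction to matching all $s_i$ modulo $z^r$ lies in $H^1(C,\SE(-rS))$. Serre duality identifies it with the stated residue functional on $H^0(C,\SE^*\otimes\omega_C(rS))$. For large $r$ we have $H^0(C,\SE(-rS))=0$, so a matching section is unique and does not depend on $r$.
\end{proof}

The second fact is Huang's change-of-coordinate formula \cite{Hua97}, in the form of \cite[Thm.~6.5.4]{FB04}. We need it only for $\Vbb$ itself. We also recall that $\idt^\mu$ does not depend on $\mu$, so that $\idt$ is a global section of $\SV$.

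\begin{thm}\label{huang}
Take two sections of $\SV^{\leq d}$ near $q\in C$, represented in a chart $\mu$ by $\Vbb^{\leq d}$-valued functions $u(\cdot),v(\cdot)$. Regard
\[
\Big(Y\big(u(p),\mu(p)-\mu(q)\big)v(q)\Big)^{\mu}
\]
as a formal Laurent series in $p$ at $q$ with coefficients in the fiber $\SV|_q$. This series does not depend on $\mu$.
\end{thm}

The third fact is the usual splitting of the Jacobi identity into locality and associativity, cf.\ \cite{FHL93,LL04}. Write $\Mbb((z_1,z_2))=\Mbb[[z_1,z_2]][z_1^{-1},z_2^{-1}]$. The substitution $z_1=z_2+s$, expanded in nonnegative powers of $s$, maps this space to $\Mbb((z_2))[[s]]$.

\begin{lm}\label{duality}
Let $Y:\Vbb\to\Hom(\Mbb,\Mbb((z)))$ be linear. Let $u,v\in\Vbb$ and $k\in\Nbb$ satisfy $Y(u)_nv=0$ for $n\geq k$. The Jacobi identity holds for $u,v$ if and only if, for all $\xi\in\Mbb$,
\begin{gather}
(z_1-z_2)^kY(u,z_1)Y(v,z_2)\xi=(z_1-z_2)^kY(v,z_2)Y(u,z_1)\xi,\label{eq:loc}
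\end{gather}
and the common value $R(z_1,z_2)\in\Mbb((z_1,z_2))$ satisfies
\begin{gather}
R(z_2+s,z_2)=s^kY(Y(u,s)v,z_2)\xi.\label{eq:ass}
\end{gather}
\end{lm}

\begin{proof}
The case $n=k$ of \eqref{eq:jacobi} is \eqref{eq:loc}. Assume \eqref{eq:loc}. The generating series of \eqref{eq:jacobi}, applied to $\xi$ and multiplied by $s^k$, then reads
\[
\Big(s^{-1}\delta\big(\tfrac{z_1-z_2}{s}\big)-s^{-1}\delta\big(\tfrac{z_2-z_1}{-s}\big)\Big)R(z_1,z_2)
=z_1^{-1}\delta\big(\tfrac{z_2+s}{z_1}\big)s^kY(Y(u,s)v,z_2)\xi,
\]
where $\delta(z)=\sum_{n\in\Zbb}z^n$. The bracket on the left equals $z_1^{-1}\delta\big(\frac{z_2+s}{z_1}\big)$, so the identity is equivalent to \eqref{eq:ass}.
\end{proof}

\begin{co}\label{commuting}
If $Y_1,\dots,Y_M$ are commuting weak $\Vbb$-module structures on $\Mbb$, then \eqref{eq:tensor} makes $\Mbb$ a weak $\Vbb^{\otimes M}$-module.
\end{co}

\begin{proof}
Let $k$ be large. In the series $\prod_jY_j(v_j,z_j)\xi$ and
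\[
\prod_j\Big((z_j-z_j')^kY_j(u_j,z_j)Y_j(v_j,z'_j)\Big)\xi,
\]
any one of the fields can be moved next to $\xi$. So the powers of every variable are bounded below, and we may set all $z_j$ equal and all $z_j'$ equal. The identities \eqref{eq:loc} and \eqref{eq:ass} for the $Y_j$ then multiply to the same identities for \eqref{eq:tensor}, with exponent $Mk$.
\end{proof}

Thus the weak $\Vbb^{\times M}$-modules of \cite{GZ1} are the same as weak $\Vbb^{\otimes M}$-modules.

\subsection{One-point functions}

\begin{df}
Let $\Xbb\subset\Wbb^*$ be the space of all $\phi$ such that for each $d\in\Nbb$ there is $b\in\Nbb$ with
\begin{align}\label{eq:cont}
\phi\Big(H^0\big(C,\SV^{\leq d}\otimes\omega_C(\blt S-bD)\big)\cdot\Wbb\Big)=0.
\end{align}
\end{df}

Every $\phi\in\ST^*_{\fx,a}(\Wbb)$ belongs to $\Xbb$, with $b=d+|a|$.

Put $\SE=(\SV^{\leq d})^*(bD)$. By Lem.~\ref{residue}, condition \eqref{eq:cont} holds if and only if for each $w\in\Wbb$ there is $F_{\phi,w}\in H^0(C,\SE(\blt S))$ such that
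\begin{align}\label{eq:in}
F_{\phi,w}(v^{\eta_i})\ \text{ expands at $x_i$ to }\ \langle\phi,Y_i(v,z)w\rangle\qquad(v\in\Vbb^{\leq d},\ 1\leq i\leq N).
\end{align}
A meromorphic section is determined by its expansions at $S$. So $F_{\phi,w}$ is bilinear in $\phi,w$, and the sections for different $d$ are compatible. As in \cite{GZ1}, we define $Y_j(v)_n\phi\in\Wbb^*$ by requiring that
\begin{align}\label{eq:out}
\boxed{\ F_{\phi,w}(v^{\theta_j})\ \text{ expands at $y_j$ to }\ \langle Y_j(v,z)\phi,w\rangle.\ }
\end{align}

Three properties follow at once. First, the poles at $D$ have order at most $b$, so
\begin{align}\label{eq:trunc}
Y_j(v)_n\phi=0\qquad(v\in\Vbb^{\leq d},\ n\geq b).
\end{align}
Second, $F_{\phi,w}(\idt)$ is the constant $\phi(w)$ by \eqref{eq:in}, so $Y_j(\idt,z)\phi=\phi$. Third, the residue theorem for the $1$-form $F_{\phi,w}(\sigma)$ gives
\begin{align}\label{eq:eval}
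\langle\phi,\sigma\cdot w\rangle+\langle\sigma\cdot\phi,w\rangle=0\qquad(\sigma\in\SL).
\end{align}

\subsection{Two-point functions}

\begin{sett}\label{setting}
Fix $\phi\in\Xbb$ and $d\in\Nbb$, and let $b,\SE$ be as above. Put $k=2d$, so that $Y(u)_nv=0$ for $u,v\in\Vbb^{\leq d}$ and $n\geq k$. Fix $w\in\Wbb$. Note that $b$ and $k$ do not depend on $w$.
\end{sett}

Points of $C\times C$ are written $(p,q)$. Near a pair of marked points, $z_1$ and $z_2$ denote the given local coordinates of $p$ and $q$. The section $G$ below is a quotient of finite sums of products of a meromorphic factor in $p$ and one in $q$. It can therefore be expanded in $q$ around any point, and the coefficients are meromorphic in $p$ on all of $C$.

\begin{pp}\label{two}
There is a meromorphic section $G$ of $\SE\boxtimes\SE$ on $C\times C$, symmetric under the exchange of the two factors, with the following properties.
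\begin{enumerate}[label=(\roman*)]
\item For $v\in\Vbb^{\leq d}$, the expansion of $G(-,v^{\eta_l})$ in $q$ at $x_l$ is $\sum_nF_{\phi,Y_l(v)_nw}\,z_2^{-n-1}$.
\item Near $C\times\{y_j\}$, the only poles of $G$ lie along $S\times C$ and along the diagonal. The pole along the diagonal has order at most $k$.
\end{enumerate}
\end{pp}

\begin{proof}
Step 1. Choose a meromorphic function $f$ on $C$ whose set of poles is exactly $\{x_1,\dots,x_N\}$. It is nonconstant on every component. Let $h(p,q)=(f(p)-f(q))^k$, with expansion $h_{il}\in\Cbb((z_1,z_2))$ at $(x_i,x_l)$. For $u,v\in\Vbb^{\leq d}$ put
\begin{align}\label{eq:B}
B_{il}(u,v)=h_{il}\cdot\langle\phi,Y_i(u,z_1)Y_l(v,z_2)w\rangle\quad\in\Cbb((z_1))((z_2)).
\end{align}
Let $u,v$ run through a basis of $\Vbb^{\leq d}$, and arrange all coefficients of these series in a matrix $B$. Its rows are indexed by $(i,u,\text{power of }z_1)$ and its columns by $(l,v,\text{power of }z_2)$.

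The matrix $B$ is symmetric. Indeed, $h$ is symmetric since $k$ is even. For $i\neq l$, the fields $Y_i$ and $Y_l$ commute. For $i=l$, the series $h_{ii}$ is divisible by $(z_1-z_2)^k$ in $\Cbb((z_1,z_2))$, and \eqref{eq:loc} applies. The powers of $z_2$ occurring in $B$ are at least $-r$ for some $r$. By symmetry, so are the powers of $z_1$.

Step 2. By \eqref{eq:in}, the column $(l,v,z_2^n)$ lists the Laurent coefficients at $S$ of the global section
\[
\sum_{m=0}^k(-1)^m\binom km f^{k-m}F_{\phi,w_m},
\]
where $w_m$ is the coefficient of $z_2^n$ in $f(\eta_l^{-1}(z_2))^mY_l(v,z_2)w$. By Step 1 this section lies in the finite-dimensional space $H=H^0(C,\SE(rS))$.

Identify sections with their lists of coefficients, and let $(e_\nu)$ be a basis of $H$. Then $B=\sum_\nu e_\nu\otimes e'_\nu$ for certain row vectors $e'_\nu$. The $e_\nu$ are linearly independent, so each $e'_\nu$ is a finite linear combination of rows of $B$. By symmetry the rows lie in $H$. Hence $B$ is a symmetric element of $H\otimes H$. Define
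\[
G=B/h.
\]
Expand $G(u^{\eta_i},v^{\eta_l})$ first in $q$ at $x_l$, and then in $p$ at $x_i$. By \eqref{eq:B} the result is $\langle\phi,Y_i(u,z_1)Y_l(v,z_2)w\rangle$. In view of \eqref{eq:in}, this proves (i).

Step 3. Property (i) determines $G$, so $G$ does not depend on $f$. We check (ii) near a point $(p_0,y_j)$. If $p_0\in S$, then $1/h$ is holomorphic there. If $p_0\notin S$ and $p_0\neq y_j$, choose $f$ with $f(p_0)\neq f(y_j)$; again $1/h$ is holomorphic there. If $p_0=y_j$, choose $f$ with $df(y_j)\neq0$; then $h$ is a unit times $(z_1-z_2)^k$. Such functions exist by the argument of Lem.~\ref{ML} for the trivial line bundle, prescribing a pole of order $t+1$ at every $x_i$.
\end{proof}

\subsection{$\Xbb$ is a weak $\Vbb^{\otimes M}$-module}

\begin{pp}\label{module}
The operators $Y_j(v)_n$ preserve $\Xbb$ and make it a weak $\Vbb^{\otimes M}$-module.
\end{pp}

\begin{proof}
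Assume Setting~\ref{setting}, and let $u,v\in\Vbb^{\leq d}$.

Step 1. We show that $\psi=Y_j(v)_n\phi$ lies in $\Xbb$. Let $G_n$ be the coefficient of $z_2^{-n-1}$ in the expansion of $G(-,v^{\theta_j})$ in $q$ at $y_j$. By (ii), $G_n$ is a holomorphic section of $\SE$ away from $S$ and $y_j$. Near $(y_j,y_j)$, the function $(z_1z_2)^b(z_1-z_2)^kG(u^{\theta_j},v^{\theta_j})$ is holomorphic. So the pole of $G_n(u^{\theta_j})$ at $y_j$ has order at most $b'=2b+k+|n|$, a bound independent of $w$.

Near $(x_i,y_j)$, the function $G(u^{\eta_i},v^{\theta_j})$ has poles only on the two axes, so it may be expanded in either order. Expanding first in $p$, and using symmetry, (i), and \eqref{eq:out}, we obtain
\[
\langle Y_j(v,z_2)\phi,Y_i(u,z_1)w\rangle.
\]
Hence $G_n(u^{\eta_i})$ expands at $x_i$ to $\langle\psi,Y_i(u,z)w\rangle$. Thus $\psi$ satisfies \eqref{eq:cont} for $d$ and $b'$, and
\begin{align}\label{eq:Gn}
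F_{\psi,w}=G_n.
\end{align}
Since $d$ can be taken arbitrarily large, $\psi\in\Xbb$.

Step 2. We prove locality. Consider $G(u^{\theta_l},v^{\theta_j})$ near $(y_l,y_j)$. By \eqref{eq:Gn} and \eqref{eq:out}, expanding first in $q$ gives $\langle Y_l(u,z_1)Y_j(v,z_2)\phi,w\rangle$. By symmetry, expanding first in $p$ gives $\langle Y_j(v,z_2)Y_l(u,z_1)\phi,w\rangle$. By (ii), the two expansions agree if $l\neq j$, and they agree after multiplication by $(z_1-z_2)^k$ if $l=j$. So the different $Y_j$ commute, and each satisfies \eqref{eq:loc}.

Step 3. We prove associativity. In a chart $\mu$, put $s=\mu(p)-\mu(q)$. The Taylor expansions of $B$ and $h$ along the diagonal express $G(u^\mu,v^\mu)$ as a Laurent series in $s$ whose coefficients are meromorphic in $q$. Call $\mu$ \emph{good} if
\begin{align}\label{eq:ope}
G(u^\mu,v^\mu)=\sum_{n}F_{\phi,w}\big((Y(u)_nv)^\mu\big)(q)\,s^{-n-1}\qquad\text{for all }u,v\in\Vbb^{\leq d}.
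\end{align}
The coefficients on both sides are meromorphic on a connected set. So it suffices to check \eqref{eq:ope} on a nonempty open subset, or on the Laurent expansions at one point.

The chart $\eta_i$ is good. Indeed, put $R=(z_1-z_2)^k\langle\phi,Y_i(u,z_1)Y_i(v,z_2)w\rangle$. By \eqref{eq:B} we have $(z_1-z_2)^kB_{ii}(u,v)=h_{ii}R$ in $\Cbb((z_1,z_2))$. Substitute $z_1=z_2+s$ and use \eqref{eq:ass} for $\Wbb$. This shows that the left side of \eqref{eq:ope} expands at $x_i$ to $\langle\phi,Y_i(Y(u,s)v,z_2)w\rangle$. By \eqref{eq:in}, so does the right side.

A chart that overlaps a good chart is good. Indeed, fix an unmarked point $q$ of the overlap with $df(q)\neq0$. By linearity over functions of $p$, \eqref{eq:ope} at $q$ is equivalent to the following statement: for any two local sections of $\SV^{\leq d}$, the Laurent expansion of $G$ in $p$ at $q$ is obtained by applying $F_{\phi,w}|_q$ to the series in Thm.~\ref{huang}. By that theorem, the statement does not depend on the chart.

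Every component contains some $x_i$, so all charts are good. Take $\mu=\theta_j$ in \eqref{eq:ope}, multiply by $s^k$, and expand at $y_j$. By Step 2 and \eqref{eq:out}, the result is \eqref{eq:ass} for $Y_j$ and $\xi=\phi$, paired with $w$. Lem.~\ref{duality} and Cor.~\ref{commuting} finish the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Thm.~\ref{general}(b)}]
By Prop.~\ref{universal} and \eqref{eq:into}, $\gimel^\flat$ is injective and maps $\Omega_a(\bbs_\fx(\Wbb))$ into $\ST^*_{\fx,a}(\Wbb)$. It remains to show that every $\phi\in\ST^*_{\fx,a}(\Wbb)$ is attained.

Let $v\in\Vbb(d)$ and $n\geq d+a_j$. Apply Lem.~\ref{ML} with $b=d+|a|$, with $\beta_j=vz^ndz$, and with all other series zero. The resulting $\sigma$ lies in $\SL_a$, and $\sigma\cdot\phi=Y_j(v)_n\phi$ by \eqref{eq:trunc}. So $Y_j(v)_n\phi=0$ by \eqref{eq:eval}. Thus $\phi\in\Omega_a(\Xbb)$.

By Lem.~\ref{stable}, $\Mbb=\bigcup_{a'}\Omega_{a'}(\Xbb)$ is a weakly-admissible submodule of $\Xbb$. By \eqref{eq:eval}, the evaluation map $\Wbb\otimes\Mbb\to\Cbb$ is a conformal block. The corresponding morphism $T:\Mbb\to\bbs_\fx(\Wbb)$ preserves $\Omega_a$ and satisfies $\gimel^\flat(T\phi)=\phi$.
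\end{proof}

The morphism $T$ in this proof is an isomorphism. Hence the vertex operators of $\bbs_\fx(\Wbb)$ are given by \eqref{eq:out} and $\gimel$ is the evaluation map, exactly as in \cite{GZ1}.

\end{document}
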